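# Identification thresholds for many weak instruments with serially correlated errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** With independent errors, the coefficient of a regression with $K$ instruments can be estimated consistently precisely when the concentration parameter dominates $K^{1/2}$. This paper finds the corresponding necessary and sufficient condition when the errors have short memory serial correlation of unknown form. For every matrix of strictly exogenous instruments, the threshold is the value of a concave programme that involves the instruments only through their leverages in the frequency domain. An explicit estimator attains it. The threshold is still $K^{1/2}$ for stationary Gaussian instruments, but for regime dummies and random walks it can be larger by a power of $K$. When the leverages are bounded away from one, we also give an Anderson–Rubin test that needs no bandwidth, has exact asymptotic size and is consistent at the threshold.

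## 1. INTRODUCTION

Applied work often relies on a large number $K$ of instruments, each of which carries little information. Since Bekker (1994), this situation has been studied by letting $K$ grow with the sample size $T$. For independent observations and balanced designs the limits of estimation are known. Chao and Swanson (2005) and Chao, Swanson, Hausman, Newey and Woutersen (2012) showed that bias corrected and jackknife estimators are consistent once the concentration parameter dominates $K^{1/2}$. Mikusheva and Sun (2022) proved that no procedure does better, and they constructed a test that is consistent under this condition.

The jackknife removes the covariance between the two errors of the same observation. Under serial correlation every pair of dates contributes to the bias, so this is no longer enough. The time series literature has followed other routes. Kapetanios, Khalaf and Marcellino (2016) reduce the instruments to factors, and Mikusheva (2021) splits the sample. Dovì (2025) and Ding, Yang and Guo (2026) use the largest of the $K$ scores, together with a block length or a bandwidth. These papers provide valid tests. To our knowledge, it has remained open how strong many instruments must be when the autocorrelation is unknown, and in particular whether $K^{1/2}$ is still the answer.

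We settle this question for strictly exogenous instruments and covariance stationary errors. Theorem 1 associates with every instrument matrix a computable number $\rho\geq K^{1/2}$ such that uniformly consistent estimation is possible if and only if the concentration parameter dominates $\rho$. Its bounds hold in finite samples, and they restrict neither the design nor the ratio $K/T$.

Theorem 2 shows that the answer can differ from the one for independent data. Suppose that the instruments are dummies for consecutive regimes, as when identification comes from shifts in the first stage (see Magnusson and Mavroeidis, 2014), or that they are random walks. If $K$ is proportional to $T$ and the error spectrum has one square integrable derivative, the threshold is $K^{5/8}$. The exponent approaches $2/3$ for rougher spectra. Such instruments fit the low frequencies almost perfectly, so the residuals say little about the error spectrum at the frequencies where it matters most.

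Our estimator is a regularised frequency domain version of the symmetric jackknife of Bekker and Crudu (2015); see also Kline, Saggio and Sølvsten (2020). Matching a bias–variance programme with a least favourable perturbation is an idea of Donoho (1994), and the lower bound uses the mixture method described in Ingster and Suslina (2003).

Section 2 states the conditions and the general threshold. Section 3 evaluates it for stationary and for persistent instruments. Section 4 presents the test, and Section 5 concludes. Appendix A contains the proofs, which draw on the lemmas of Appendix B.

## 2. CONDITIONS AND MAIN RESULTS

We observe the $T\times1$ vectors
$$
y=\beta x+u,\qquad x=\mu+v,\qquad \mu=Z\pi, \tag{2.1}
$$
where $Z$ is a nonrandom $T\times K$ matrix of rank $K\geq1$ and $\pi$ is unrestricted. Random instruments that are independent of the errors are covered by conditioning. We call $\|\mu\|^2$ the concentration parameter, and we put $P=Z(Z'Z)^{-1}Z'$ and $M=I-P$.

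Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm and $z^{\pm}=\max(\pm z,0)$. The positive constants $c$ and $C$ may change from line to line. They depend only on the constants in the conditions in force, as do the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$.

Fix $s>1/2$, $b\geq2$ and $\kappa\geq3$.

**Condition C1.**

**(i)** *$(u_t,v_t)'=\sum_{k\in\mathbb Z}B_k\varepsilon_{t-k}$ with $\sum_k\|B_k\|^2<\infty$. The entries of the vectors $\varepsilon_t\in\mathbb R^2$, $t\in\mathbb Z$, are mutually independent, with mean zero, variance one and fourth moments at most $\kappa$.*

**(ii)** *The autocovariance matrices $\Gamma(h)$ of $(u_t,v_t)'$ satisfy*
$$
\sum_{h\in\mathbb Z}(1+|h|)^{2s}\|\Gamma(h)\|_F^2\leq b^2 .
$$

Part (ii) bounds the spectrum in a Sobolev norm. The requirement $s>1/2$ makes the autocovariances summable, and the familiar assumption $\sum_h|h|\,\|\Gamma(h)\|<\infty$ gives (ii) with $s=1$ and some $b$. We write $\Theta(H)$ for the set of all $\beta$, $\pi$ and error distributions such that Condition C1 holds and $\|\mu\|^2\geq H$.

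We work with the real Fourier basis
$$
\phi_j(t)=\frac{2\sin(t\lambda_j)}{(2T+1)^{1/2}},\qquad \lambda_j=\frac{(2j-1)\pi}{2T+1},\qquad j,t=1,\dots,T,
$$
which is orthonormal. The *leverage of frequency $\lambda_j$* and its complement are
$$
\ell_j=\phi_j'P\phi_j,\qquad \delta_j=1-\ell_j=\phi_j'M\phi_j ,
$$
so that $\sum_j\ell_j=K$. For numbers $g_1,\dots,g_T$ we put $D_g=\sum_jg_j\phi_j\phi_j'$.

Let $\mathcal H_s$ be the Hilbert space of real even functions $g(\lambda)=\sum_h\gamma_he^{ih\lambda}$ with
$$
\|g\|_s^2=\sum_h(1+|h|)^{2s}\gamma_h^2<\infty .
$$
For such a function we write $g_j=g(\lambda_j)$. Define
$$
Q(g)=\sum_j\delta_jg_j^2+\sum_j(g_j^-)^2+\|g\|_s^2
$$
and
$$
R=\sup\Big\{\sum_j\ell_jg_j:\ Q(g)\leq1\Big\},\qquad \rho=(K+R^2)^{1/2}. \tag{2.2}
$$

Here $g$ represents a perturbation of the error spectrum, and $\sum_j\ell_jg_j$ is the bias that it produces. The three terms of $Q$ require, in turn, that the residuals cannot reveal $g$, that a first stage signal can imitate it, and that Condition C1 allows it. Since $\sup|g|\leq C\|g\|_s$, we always have $K^{1/2}\leq\rho\leq CK$.

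Let $a$ be the maximiser over $\mathcal H_s$ of the strictly concave and coercive function
$$
g\mapsto 2\sum_j\ell_jg_j-Q(g). \tag{2.3}
$$
By homogeneity the maximum equals $R^2$. This is a programme in $T$ variables. Indeed, the smallest value of $\|g\|_s^2$ compatible with $\mathbf g=(g_1,\dots,g_T)'$ is $\mathbf g'\Xi^{-1}\mathbf g$, where $\Xi_{jk}=\sum_h(1+|h|)^{-2s}\cos(h\lambda_j)\cos(h\lambda_k)$.

Our estimator is
$$
\widehat\beta=\frac{x'Ay}{x'Ax},\qquad
A=P+D_{a^-}-\tfrac12(D_aM+MD_a)+\rho^{-1}D_aMD_a , \tag{2.4}
$$
with $\widehat\beta=0$ if the denominator vanishes. The two middle terms of $A$ correct the bias. The correction amplifies the noise for some directions of $\mu$, and the last term amplifies the signal in the same directions.

**Theorem 1.** *There are constants $c$ and $C$, depending only on $(s,b,\kappa)$, such that for all $T$, $Z$ and $H>0$:*

**(a)** *for every $\epsilon\in(0,1]$,*
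$$
\sup_{\Theta(H)}\Pr\big(|\widehat\beta-\beta|>\epsilon\big)\leq\frac{C\rho}{\epsilon^2H};
$$

**(b)** *for every estimator $\widetilde\beta$,*
$$
\sup_{\Theta(H)}\Pr\big(|\widetilde\beta-\beta|\geq c\min\{1,\rho/H\}\big)\geq\frac14 .
$$

All proofs are in Appendix A. The next corollary is immediate.

**Corollary 1.** *Along any sequence $(T,Z,H)$, there is an estimator that is consistent uniformly over $\Theta(H)$ if and only if $H/\rho\to\infty$.*

**Remark 1.** If the reduced form spectrum were known, we could subtract the exact biases from $x'Py$ and $x'Px$, and $H/K^{1/2}\to\infty$ would suffice for every $Z$. So $\rho/K^{1/2}$ measures the cost of not knowing the autocorrelation, and by part (b) no spectral estimator can avoid that cost. The proof of (b) uses only Gaussian errors. The bound also applies to any model that contains ours.

**Remark 2.** A fixed number of columns of $Z$, such as an intercept, may also enter the structural equation. Let $M_0$ project them out and replace $A$ by $M_0AM_0$. For large $K$, Theorem 1 then holds with $\|M_0\mu\|^2$ as the concentration parameter. For (a), $M_0\mu$ lies in the span of $Z$, and $A-M_0AM_0$ has bounded rank and norm $O(\rho)$, so the biases change by $O(\rho)$. For (b), the matrix $S_0$ in the proof has bounded norm, so $\operatorname{tr}(M_0S_0)\geq\rho-C$.

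### 2.1. Estimation when $s$ is unknown

The estimator (2.4) involves $s$, but not $b$ or $\kappa$. There are two ways to dispense with $s$.

The first applies when all $\delta_j>0$. Let $\widehat\beta_J$ be (2.4) with $a_j$ replaced by $\ell_j/\delta_j$ and $\rho$ replaced by
$$
\rho_J=\Big(K+\sum_j\ell_j^2/\delta_j\Big)^{1/2}.
$$
This is a jackknife over frequencies, and it has no tuning parameter.

**Proposition 1.** *We have $\rho\leq\rho_J$. For every $s>1/2$, Theorem 1(a) holds for $\widehat\beta_J$ with $\rho_J$ in place of $\rho$.*

The second way applies to every design. List the rationals above $1/2$ as $s_1,s_2,\dots$, and let $A_k$ and $\rho_k$ correspond to $s_k$. Choose integers $n=n_T\to\infty$, as slowly as desired. Among the indices $k\leq n$ with $x'A_kx\geq n^3\rho_k$, select the one with the smallest $s_k$, and let $\widehat\beta_A$ be the corresponding estimator (2.4). Put $\widehat\beta_A=0$ if no index qualifies.

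**Proposition 2.** *For every rational $s>1/2$, the estimator $\widehat\beta_A$ is consistent uniformly over $\Theta(3n^3\rho)$.*

## 3. STATIONARY AND PERSISTENT INSTRUMENTS

In this section $K\to\infty$ and $K\leq\alpha T$ for some $\alpha<1$. Only the span of $Z$ matters, so the results for independent columns also hold after multiplying $Z$ on the right by any nonsingular matrix. For random instruments, $\rho$ is the threshold for uniformity in $\pi$ given $Z$.

**Proposition 3.** *Let the columns of $Z$ be independent $\mathcal N(0,\Omega)$ vectors, with $\Omega\succeq cI$ and $\operatorname{tr}\Omega\leq CT$. Then $\rho_J=O_p(K^{1/2})$.*

This covers stationary Gaussian instruments whose spectral density is bounded away from zero, including those with long memory. For them, serial correlation leaves the order of the threshold unchanged, and $\widehat\beta_J$ attains it. Persistent instruments behave differently, and we describe them by the next condition.

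**Condition C2.** *For some $d>1/2$,*
$$
\frac{\ell_j}{\delta_j}\asymp\Big(\frac Kj\Big)^{2d}\quad\text{uniformly in }j\leq K/2,
\qquad\text{and}\qquad
\sum_{j>K/2}\frac{\ell_j}{\delta_j}\lesssim K .
$$

**Proposition 4.**

**(a)** *Let $T=KL$ with $L\geq3$, and let $Z$ consist of the indicators of $K$ consecutive regimes of length $L$. Then Condition C2 holds with $d=1$.*

**(b)** *Let the columns of $Z$ be independent $\mathcal N(0,D_\omega)$ vectors, where $\omega_j/\omega_1\asymp j^{-2d}$ and $d>1/2$. Then Condition C2 holds with probability tending to one.*

The covariance matrix $(\min(t,t'))_{t,t'}$ of a random walk equals $D_\omega$ with $\omega_j^{-1}=4\sin^2(\lambda_j/2)$. Hence (b) includes Gaussian random walks, with $d=1$.

**Theorem 2.** *Under Condition C2,*
$$
\rho\asymp K^{1/2}\max\Big\{1,\ \frac{K^{2s}}{T^{2s-1}}\Big\}^{\frac{2d-1}{4(s+d)}} .
$$

So the $K^{1/2}$ rule survives if and only if $K=O(T^{1-1/(2s)})$. For regime dummies or random walks with $K\asymp T$, the threshold is $K^{1/2+1/(4s+4)}$, which gives the exponents quoted in the introduction. As $d$ grows, the exponent tends to one, the value required by uncorrected two stage least squares.

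## 4. TESTING WITHOUT A BANDWIDTH

We now test $H_0:\beta=\beta_0$ with no assumption on the strength of the instruments. Put
$$
e=y-\beta_0x,\qquad \xi_j=\phi_j'e,\qquad \eta_j=\phi_j'Me,\qquad p_{jk}=\phi_j'P\phi_k,\qquad P^\circ=P-D_\ell .
$$
Then $e'P^\circ e=\sum_{j\neq k}p_{jk}\xi_j\xi_k$. We estimate its variance by
$$
\widehat V=2\sum_{j\neq k}\frac{p_{jk}^2}{\delta_j\delta_k+p_{jk}^2}\,\xi_j\eta_j\,\xi_k\eta_k ,
$$
and we reject when $e'P^\circ e>z\,(\widehat V^+)^{1/2}$, where $z>0$ is a standard normal critical value.

These are the formulae of Mikusheva and Sun (2022), with frequencies in place of observations. Robinson (1998) and Hidalgo and Schafgans (2021) studentise linear statistics by unsmoothed products of Fourier transforms. Here that device is applied to a quadratic form, whose coordinates are dependent and only approximately uncorrelated.

**Condition C3.**

**(i)** *$K\to\infty$ and $\min_j\delta_j\geq c$.*

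**(ii)** *The law of the errors does not depend on $T$, $\sum_k\|B_k\|<\infty$, the innovations have bounded eighth moments, and the spectral density matrix is positive definite at every frequency.*

**(iii)** *Either the innovations are Gaussian, or $\sum_t(P^\circ_{t,t+h})^2=o(K)$ for each fixed $h$.*

Part (i) can be checked from $Z$. Part (iii) removes the contribution of the fourth cumulants. It holds whenever $\max_tP_{tt}\to0$, because $\sum_tP_{t,t+h}^2\leq K\max_tP_{tt}$ and the entries of $D_\ell$ are at most $2K/T\leq2\max_tP_{tt}$ in modulus.

Let $\Delta=\beta-\beta_0$, let $f$ be $2\pi$ times the spectral density of $u_t+\Delta v_t$, and put $V=2\sum_{j\neq k}p_{jk}^2f_jf_k$. We denote the standard normal distribution function by $\Phi$.

**Theorem 3.** *Assume Conditions C1 and C3, and let $\Delta$ be bounded. Then $V\asymp K$, and:*

**(a)** *if $\Delta^2\|\mu\|^2=o(K)$, then $\widehat V/V\to_p1$ and the rejection probability is*
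$$
\Phi\Big(\Delta^2V^{-1/2}\sum_j\delta_j(\phi_j'\mu)^2-z\Big)+o(1);
$$
*in particular, under $H_0$ it tends to $1-\Phi(z)$ uniformly in $\pi$;*

**(b)** *if $\Delta^2\|\mu\|^2/K^{1/2}\to\infty$, the rejection probability tends to one.*

## 5. CONCLUSIONS

Under serial correlation of unknown form, the number of instruments no longer determines how strong they must be. The relevant quantity is $\rho$ in (2.2), which also records how the leverage of the instruments is spread over frequencies. Stationary Gaussian instruments keep the threshold $K^{1/2}$, whereas sufficiently many regime dummies or integrated instruments raise it polynomially.

Our upper bounds require strict exogeneity and covariance stationarity. They do not cover the predetermined instruments allowed by Mikusheva (2021) and by Ding, Yang and Guo (2026). Also, Theorem 1 determines the threshold for consistency, but not the best rate of convergence above it.

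## Appendix A: PROOFS OF THE MAIN RESULTS

For $g(\lambda)=\sum_h\gamma_he^{ih\lambda}$ in $\mathcal H_s$, let $\mathcal T_g=(\gamma_{t-t'})_{t,t'=1}^T$. Then $\|\mathcal T_g\|\leq\sup|g|\leq C\|g\|_s$. We repeatedly use the identity
$$
\|MD_g\|_F^2=\sum_j\delta_jg_j^2 . \tag{A.1}
$$
The first order condition for (2.3) is
$$
\sum_j(\ell_j+a_j^--\delta_ja_j)f_j=\langle a,f\rangle_s\qquad\text{for all }f\in\mathcal H_s. \tag{A.2}
$$
Taking $f=a$, we find
$$
\sum_j\ell_ja_j=Q(a)=R^2 . \tag{A.3}
$$
In particular, $\|MD_a\|_F$, $\|D_{a^-}\|_F$ and $\|a\|_s$ are each at most $R$. Taking $g$ constant in (2.2) shows that $R>0$.

### A.1. PROOF OF THEOREM 1

**Part (a).** Write $A=A_0+A_1$, where $A_1=\rho^{-1}D_aMD_a$. The matrix $A_1$ is positive semidefinite with trace at most $\rho$, and $\|A_0\|_F\leq K^{1/2}+2R\leq3\rho$. Hence $\|A\|_F\leq4\rho$.

We first bound the bias. Since $\phi_j'A_0\phi_j=\ell_j+a_j^--\delta_ja_j$, equation (A.2) says that $\operatorname{tr}(A_0D_f)=\langle a,f\rangle_s$. By Lemma B.1,
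$$
|\operatorname{tr}(A\mathcal T_f)|\leq R\|f\|_s+\|A_0\|_F\|\mathcal T_f-D_f\|_F+\rho\|\mathcal T_f\|\leq C\rho\|f\|_s .
$$
Lemma B.2 now gives
$$
E(v'Au)^2+E(v'Av)^2\leq C\rho^2. \tag{A.4}
$$

We next bound the terms that involve $\mu$. Put $W=P+D_{a^-}+A_1$, which is positive semidefinite with $\|W\|\leq1+R+\rho\leq3\rho$. Because $M\mu=0$,
$$
A\mu=W\mu-\tfrac12MD_a\mu,\qquad
\vartheta:=\mu'A\mu=\mu'W\mu\geq\|\mu\|^2+\rho^{-1}\|MD_a\mu\|^2 .
$$
Thus $\|W\mu\|^2\leq3\rho\vartheta$ and $\|MD_a\mu\|^2\leq\rho\vartheta$, so that $\|A\mu\|^2\leq9\rho\vartheta$. We have
$$
x'Au=\mu'Au+v'Au,\qquad x'Ax-\vartheta=2\mu'Av+v'Av .
$$
Therefore Lemma B.2 and (A.4) yield
$$
E(x'Au)^2+E(x'Ax-\vartheta)^2\leq C(\rho\vartheta+\rho^2). \tag{A.5}
$$

We may assume that $H\geq\rho$, since the claim is otherwise trivial. Then $\vartheta\geq H\geq\rho$. The event $|\widehat\beta-\beta|>\epsilon$ requires $|x'Ax-\vartheta|>\vartheta/2$ or $|x'Au|>\epsilon\vartheta/2$. By (A.5) and Chebyshev's inequality, its probability is at most $C\rho/(\epsilon^2\vartheta)\leq C\rho/(\epsilon^2H)$.

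**Part (b).** The set $\Theta(H)$ grows as $H$ decreases, so we may again assume that $H\geq\rho$. Put $g=a/R$, so that $Q(g)=1$ and $\sum_j\ell_jg_j=R$ by (A.3). Define
$$
S_0=PD_{g^+}P+K^{-1/2}P,\qquad X=S_0-\mathcal T_g .
$$
The matrix $S_0$ is positive semidefinite, its range lies in the span of $Z$, and
$$
\operatorname{tr}S_0\geq R+K^{1/2}\geq\rho .
$$
Moreover,
$$
X=PD_{g^-}P-(MD_g+PD_gM)+K^{-1/2}P+(D_g-\mathcal T_g).
$$
By (A.1) and Lemma B.1, $\|X\|_F\leq C_0$ for a constant $C_0$ that depends only on $s$.

Choose $\theta\in(0,1/10]$, depending only on $s$, so small that $\theta\sup|g|\leq1/2$ and $\theta C_0\leq1/8$. Put $\tau=200H/\rho$ and $\epsilon=\theta/\tau$. We define two mixtures $\mathbb Q_+$ and $\mathbb Q_-$ of models (2.1).

Under $\mathbb Q_\pm$, let $\beta=\pm\epsilon$ and draw $\mu\sim\mathcal N(0,\tau S_0)$. Independently of $\mu$, let $(w_t,v_t)'$ be stationary and Gaussian with spectral density matrix
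$$
\frac1{2\pi}\begin{pmatrix}1&\mp\theta g\\ \mp\theta g&1\end{pmatrix},
$$
and put $u_t=w_t-\beta v_t$. A square root of the spectral density matrix provides the representation in Condition C1(i), with Gaussian innovations. Since $|\beta|\leq\theta$, the square root of the sum in C1(ii) is at most $2^{1/2}(1+\theta)^3\leq2$. So Condition C1 holds.

We have $y=\beta\mu+w$ and $x=\mu+v$. Hence under $\mathbb Q_\pm$ the vector $(y',x')'$ is centred Gaussian with covariance matrix
$$
\begin{pmatrix}I+\epsilon^2\tau S_0&\pm\theta X\\ \pm\theta X&I+\tau S_0\end{pmatrix}.
$$
Let $\Sigma_0\succeq I$ be its block diagonal part, and let $\mathbb Q_0=\mathcal N(0,\Sigma_0)$. After standardisation by $\Sigma_0$, the off-diagonal part has eigenvalues $r_i$ with $\sum_ir_i^2\leq2\theta^2C_0^2\leq1/32$. The Kullback–Leibler divergence of $\mathbb Q_\pm$ from $\mathbb Q_0$ is therefore
$$
\tfrac12\sum_i\{r_i-\log(1+r_i)\}\leq\tfrac12\sum_ir_i^2\leq\tfrac1{64}.
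$$
By Pinsker's inequality and the triangle inequality, the total variation distance between $\mathbb Q_+$ and $\mathbb Q_-$ is less than $1/4$. Consequently
$$
\mathbb Q_+(\widetilde\beta\leq0)+\mathbb Q_-(\widetilde\beta>0)\geq\tfrac34 ,
$$
and under one of the two mixtures $|\widetilde\beta-\beta|\geq\epsilon$ with probability at least $3/8$.

Finally, $\operatorname{tr}(\tau S_0)\geq200H$, so Lemma B.3 gives $\Pr(\|\mu\|^2<H)<1/8$. It follows that $\Pr(|\widetilde\beta-\beta|\geq\epsilon)\geq1/4$ for some element of $\Theta(H)$. Since $\epsilon=\theta\rho/(200H)$, the proof is complete. $\square$

### A.2. PROOF OF PROPOSITION 1

The Cauchy–Schwarz inequality gives $R^2\leq\sum_j\ell_j^2/\delta_j$, which is the first claim. With $a_j=\ell_j/\delta_j$ we have $a_j^-=0$ and $\|MD_a\|_F\leq\rho_J$. Also $\phi_j'A_0\phi_j=0$ for all $j$, so $\operatorname{tr}(A_0D_f)=0$ for all $f$. The proof of Theorem 1(a) now applies with $\rho_J$ in place of both $R$ and $\rho$. $\square$

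### A.3. PROOF OF PROPOSITION 2

Put $\vartheta_k=\mu'A_k\mu$ and $E_k=|x'A_ku|+|x'A_kx-\vartheta_k|$. If $s_k\leq s$, then $\|f\|_{s_k}\leq\|f\|_s$. Applying Lemmas B.1 and B.2 with the true $s$, we see that (A.5) holds for $A_k$ with a constant that does not depend on $k$.

By Chebyshev's inequality and a union bound, with probability at least $1-C/n$,
$$
E_k\leq n\{(\rho_k\vartheta_k)^{1/2}+\rho_k\}\leq2n^{-1/2}(\vartheta_k+n^3\rho_k)
$$
for all $k\leq n$ with $s_k\leq s$. We work on this event, with $n\geq16$ so large that $s\in\{s_1,\dots,s_n\}$.

The index with $s_k=s$ qualifies, because $\vartheta_k\geq3n^3\rho_k$ implies $x'A_kx\geq\vartheta_k-E_k\geq n^3\rho_k$. So the selected index has $s_k\leq s$. For that index, $n^3\rho_k\leq x'A_kx$ and $\vartheta_k\leq x'A_kx+E_k$. Hence
$$
E_k\leq2n^{-1/2}(2x'A_kx+E_k),
$$
which gives $|\widehat\beta_A-\beta|\leq E_k/(x'A_kx)\leq8n^{-1/2}$. $\square$

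### A.4. PROOF OF PROPOSITION 3

We use two standard facts. First, with $z_j=Z'\phi_j$, the Sherman–Morrison formula gives
$$
\ell_j/\delta_j=z_j'G_j^{-1}z_j,\qquad G_j=Z'Z-z_jz_j', \tag{A.6}
$$
whenever $G_j$ is nonsingular. Second, let $\sigma_{\min}$ be the least singular value of an $m\times K$ matrix of independent standard normal variables, with $m\geq K$. Then, for $t>0$,
$$
\Pr(\sigma_{\min}\leq m^{1/2}-K^{1/2}-t)\leq e^{-t^2/2}; \tag{A.7}
$$
see Davidson and Szarek (2001, Theorem II.13).

Write $Z=\Omega^{1/2}G$, where $G$ has independent standard normal entries. By interlacing, $\Omega^{1/2}(I-\phi_j\phi_j')\Omega^{1/2}$ has $T-1$ eigenvalues that are at least $c$. So $G_j\succeq cG'\Pi_jG$ for a nonrandom projection $\Pi_j$ of rank $T-1$. By (A.7) and a union bound, with probability tending to one $G_j\succeq cTI$ for all $j$. On that event,
$$
\sum_j\ell_j^2/\delta_j\leq CT^{-1}\sum_j\|z_j\|^2=CT^{-1}\|Z\|_F^2 .
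$$
The right side has mean $CK\operatorname{tr}(\Omega)/T\lesssim K$. $\square$

### A.5. PROOF OF PROPOSITION 4

**Part (a).** Regime $m$ consists of the dates $c_m+r$, where $c_m=(m-1)L+(L+1)/2$ and $r$ runs from $-(L-1)/2$ to $(L-1)/2$ in unit steps. For $\lambda=\lambda_j$, put
$$
k(\lambda)=\frac1L\sum_r\cos(r\lambda)=\frac{\sin(L\lambda/2)}{L\sin(\lambda/2)} .
$$
Expanding $\sin((c_m+r)\lambda)$, we obtain
$$
\ell_j=\frac{4L\,k(\lambda)^2}{2T+1}\sum_m\sin^2(c_m\lambda)
$$
and
$$
\delta_j=\frac4{2T+1}\sum_m\Big\{\cos^2(c_m\lambda)\sum_r\sin^2(r\lambda)+\sin^2(c_m\lambda)\sum_r\big(\cos(r\lambda)-k(\lambda)\big)^2\Big\}.
$$

Suppose first that $L\lambda\leq0.95\pi$. Since $\sin((2T+1)\lambda_j)=0$, a telescoping sum gives
$$
\sum_m\cos(2c_m\lambda)=-\frac{\sin\lambda}{2\sin(L\lambda)}=O(1).
$$
So $\sum_m\sin^2(c_m\lambda)$ and $\sum_m\cos^2(c_m\lambda)$ both equal $K/2+O(1)$. As $|r\lambda|\leq\pi/2$,
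$$
\sum_r\sin^2(r\lambda)\asymp L(L\lambda)^2,\qquad
\sum_r(\cos(r\lambda)-k(\lambda))^2\leq\sum_r(\cos(r\lambda)-1)^2\lesssim L(L\lambda)^4 .
$$
Hence $\delta_j\asymp(L\lambda_j)^2\asymp(j/K)^2$. If $j\leq K/2$, then $L\lambda_j\leq\pi/2$, so that $k(\lambda_j)\geq\cos(\pi/4)$ and $\ell_j\asymp1$. This proves the first requirement of Condition C2.

If instead $L\lambda>0.95\pi$, then
$$
L\sin(\lambda/2)\geq L\sin\big(0.95\pi/(2L)\big)\geq3\sin(0.95\pi/6)>1.43 ,
$$
so $\ell_j\leq2k(\lambda)^2<0.98$. Thus $\delta_j\geq c$ for all $j>K/2$. The second requirement follows from $\sum_j\ell_j=K$.

**Part (b).** Rescale so that $\omega_j\asymp j^{-2d}$. Then $z_j=\omega_j^{1/2}\zeta_j$, where the $\zeta_j$ are independent $\mathcal N(0,I_K)$ vectors, and $G_j=\sum_{k\neq j}\omega_k\zeta_k\zeta_k'$. The following four events have probability tending to one.

1. $G_j\succeq cK^{1-2d}I$ for all $j$. To see this, keep only the terms with $k\leq\lfloor K/\alpha\rfloor$, and apply (A.7) with each of these indices deleted in turn.
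2. $\|\zeta_j\|^2\leq2K$ for all $j\leq K/2$, by the exponential bound for chi-squared variables.
3. $\sum_{k>K/4}\omega_k\|\zeta_k\|^2\leq C_1K^{2-2d}$ for a constant $C_1$. Indeed, this sum has mean $O(K^{2-2d})$ and variance $O(K^{2-4d})$.
4. For all $j\leq K/2$, the projection of $\zeta_j$ on the eigenvectors belonging to the $\lfloor K/2\rfloor$ smallest eigenvalues of $G_j$ has squared length at least $K/4$. Since $\zeta_j$ is independent of $G_j$, this squared length is chi-squared with $\lfloor K/2\rfloor$ degrees of freedom.

By (A.6), events 1 and 2 give $\ell_j/\delta_j\lesssim(K/j)^{2d}$ for $j\leq K/2$. Events 1 and 3 give $\sum_{j>K/2}\ell_j/\delta_j\lesssim K$.

On event 3, $G_j$ is the sum of a matrix of rank at most $K/4$ and a positive semidefinite matrix with at most $K/4$ eigenvalues above $4C_1K^{1-2d}$. So at least $K/2$ eigenvalues of $G_j$ are at most $4C_1K^{1-2d}$. Event 4 and (A.6) then give $\ell_j/\delta_j\gtrsim(K/j)^{2d}$ for $j\leq K/2$. $\square$

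### A.6. PROOF OF THEOREM 2

Put
$$
J_*=\min\big\{K,\ (K^dT^{s-1/2})^{1/(s+d)}\big\},\qquad J=\lfloor J_*/4\rfloor .
$$
Then $J\to\infty$ and $2J\leq K/2$. The assertion is equivalent to $\rho\asymp K^dJ^{1/2-d}$, and this quantity is at least $K^{1/2}$. For $j\leq K/2$, Condition C2 gives $\ell_j\asymp1$ and $\delta_j\asymp(j/K)^{2d}$.

We start with the upper bound. Let $Q(g)\leq1$. By the Cauchy–Schwarz inequality and $d>1/2$,
$$
\sum_{j>J}\ell_j|g_j|\leq\Big(\sum_{j>J}\ell_j/\delta_j\Big)^{1/2}\lesssim(K^{2d}J^{1-2d}+K)^{1/2}\lesssim K^dJ^{1/2-d}.
$$
Also $\sum_{J<j\leq2J}g_j^2\lesssim(K/J)^{2d}$. Lemma B.4 therefore yields
$$
\sum_{j\leq J}\ell_j|g_j|\lesssim K^dJ^{1/2-d}+J^{s+1/2}T^{1/2-s}\lesssim K^dJ^{1/2-d},
$$
where the last step uses $J^{s+d}\leq K^dT^{s-1/2}$. Thus $\rho\lesssim K^dJ^{1/2-d}$.

For the lower bound, the case $J_*=K$ follows from $\rho\geq K^{1/2}$. Otherwise $J^{s+d}\asymp K^dT^{s-1/2}$. Fix a smooth even function $\psi$ with values in $[0,1]$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Put $h=\lambda_{2J}\asymp J/T$ and
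$$
g(\lambda)=h^{s-1/2}\psi(\lambda/h),\qquad|\lambda|\leq\pi .
$$
The $k$th Fourier coefficient of $g$ is $h^{s+1/2}\widehat\psi(kh)/(2\pi)$, where $\widehat\psi$ decays faster than any power. Hence $\|g\|_s\lesssim1$. Moreover $g\geq0$ and
$$
\sum_j\delta_jg_j^2\lesssim h^{2s-1}J^{2d+1}K^{-2d}\lesssim1 ,
$$
so that $Q(g)\lesssim1$. Since $\lambda_J\leq h/2$,
$$
R\gtrsim\sum_j\ell_jg_j\gtrsim Jh^{s-1/2}\asymp K^dJ^{1/2-d}. \qquad\square
$$

### A.7. PROOF OF THEOREM 3

Write $e=m+w$, where $m=\Delta\mu$ and $w=u+\Delta v$. Stacking the scalar innovations in a sequence $\varepsilon$, we have $w=\mathsf B\varepsilon$ with $\mathsf B\mathsf B'=\mathcal T_f$ and $c\leq f\leq C$. Also
$$
\|P^\circ\|\leq1,\qquad \|P^\circ\|_F^2=\sum_{j\neq k}p_{jk}^2=\sum_j\ell_j\delta_j\asymp K .
$$
Hence $V\asymp K$. Put $\mathsf E=\mathcal T_f-D_f$, so that $\|\mathsf E\|_F=O(1)$ by Lemma B.1. All the bounds below are uniform over bounded $\Delta$.

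*Step 1: the mean.* Since $\operatorname{tr}(P^\circ D_f)=0$, we have $E\,w'P^\circ w=\operatorname{tr}(P^\circ\mathsf E)$. Let $f^{(q)}$ be the Fourier series of $f$ truncated at lag $q$. The two parts of Lemma B.1 give
$$
|\operatorname{tr}(P^\circ\mathsf E)|\leq Cq^{1/2}+CK^{1/2}\|f-f^{(q)}\|_s .
$$
Letting first $K$ and then $q$ tend to infinity shows that the mean is $o(K^{1/2})$.

*Step 2: the limit law.* We have $w'P^\circ w=\varepsilon'G\varepsilon$ with $G=\mathsf B'P^\circ\mathsf B$. Here $\|G\|=O(1)$ and
$$
2\|G\|_F^2=2\operatorname{tr}\{(P^\circ\mathcal T_f)^2\}=2\operatorname{tr}\{(P^\circ D_f)^2\}+O(K^{1/2})=V+O(K^{1/2}).
$$
For Gaussian innovations, diagonalising $G$ and applying Lyapunov's theorem gives, with Step 1,
$$
V^{-1/2}w'P^\circ w\to_d\mathcal N(0,1). \tag{A.8}
$$

In the other case of Condition C3(iii), truncate the filter at lags $\pm q$. This changes $G$ by at most $CK^{1/2}\sum_{|k|>q}\|B_k\|$ in Frobenius norm. After truncation, the diagonal entry belonging to an innovation dated $t$ is a bounded linear combination of the entries $P^\circ_{t+k,t+k'}$ with $|k|,|k'|\leq q$. So C3(iii) implies $\sum_iG_{ii}^2=o(K)$, and hence $\sum_iG_{ii}(\varepsilon_i^2-1)=o_p(K^{1/2})$.

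For the off-diagonal part we use the following consequence of de Jong (1987, Theorem 5.2). Consider a symmetric quadratic form with zero diagonal, in independent standardised variables with bounded fourth moments. If the ratio of its operator norm to its Frobenius norm tends to zero, the standardised form is asymptotically standard normal. We apply this to a finite set of indices that carries all but $o(1)$ of $\|G\|_F^2$, and we obtain (A.8) again.

*Step 3: the mean of $\widehat V$ when $m=0$.* Now $\xi_j$ and $\eta_j$ are linear forms in $\varepsilon$, with coefficient vectors $\mathsf B'\phi_j$ and $\mathsf B'M\phi_j$. These vectors have bounded length. The entries of $\mathsf B'\phi_j$ are $O(T^{-1/2})$, because the filter is summable. So the joint cumulant of $\xi_j,\eta_j,\xi_k,\eta_k$ is $O(T^{-1})$. Furthermore,
$$
E\xi_j\xi_k=f_j\mathbf 1(j=k)+\phi_j'\mathsf E\phi_k,\qquad
E\xi_j\eta_k=f_j\,\phi_j'M\phi_k+\phi_j'\mathsf EM\phi_k .
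$$
Put $\nu_{jk}=|\phi_j'\mathsf E\phi_k|+|\phi_j'\mathsf EM\phi_k|$, so that $\sum_{j,k}\nu_{jk}^2=O(1)$. For $j\neq k$,
$$
E\,\xi_j\eta_j\xi_k\eta_k=f_jf_k(\delta_j\delta_k+p_{jk}^2)+O(\nu_{jj}+\nu_{kk}+\nu_{jk}+\nu_{kj}+T^{-1}).
$$
The weights in $\widehat V$ are at most $Cp_{jk}^2$, and $\sum_kp_{jk}^2=\ell_j\leq1$. The Cauchy–Schwarz inequality then gives $E\widehat V=V+O(K^{1/2})$.

*Step 4: the variance of $\widehat V$ when $m=0$.* Let $\chi$ range over the two coefficient vectors with index $j$, and $\chi^*$ over the two with index $i$. Define
$$
r_{ji}=\max_{\chi,\chi^*}\big\{|\chi'\chi^*|+\|\chi\circ\chi^*\|\big\},
$$
where $\circ$ is the entrywise product. Since $\mathsf B'$ and $\mathsf B'M$ have bounded norm and the $\phi_i$ are orthonormal, $\sum_ir_{ji}^2\leq C$.

The covariance of $\xi_j\eta_j\xi_k\eta_k$ and $\xi_i\eta_i\xi_l\eta_l$ is a sum of products of joint cumulants. The sum runs over the partitions of the eight variables in which some block meets both groups of four. All these cumulants are bounded.

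Consider a block that meets both groups, say in variables with coefficient vectors $\chi$ and $\chi^*$. If it has two elements, its cumulant is $\chi'\chi^*$. If it has more, the Cauchy–Schwarz inequality bounds its cumulant by $C\|\chi\circ\chi^*\|$. So the covariance is $O(r_{ji}+r_{jl}+r_{ki}+r_{kl})$, and
$$
\operatorname{Var}\widehat V\lesssim\sum_{j,i}\ell_j\ell_ir_{ji}\lesssim\sum_j\ell_j\Big(\sum_i\ell_i^2\Big)^{1/2}\leq K^{3/2}.
$$
Together with Step 3, this shows that $\widehat V/V\to_p1$ when $m=0$.

*Step 5: general $m$.* Put $m_j=\phi_j'm$. Adding $m$ to $w$ shifts $\xi_j$ by $m_j$ and leaves $\eta_j$ unchanged. The expected absolute change in $\widehat V$ is therefore at most
$$
C\sum_{j,k}p_{jk}^2\big(|m_j|+|m_jm_k|\big)\lesssim K^{1/2}\|m\|+\|m\|^2 .
$$
Also,
$$
e'P^\circ e=\sum_j\delta_jm_j^2+O_p(\|m\|)+w'P^\circ w .
$$
When $\|m\|^2=o(K)$, these two relations and (A.8) give part (a). Under the assumption of part (b), we have $e'P^\circ e\geq c\|m\|^2(1+o_p(1))$, whereas $(\widehat V^+)^{1/2}=O_p(K^{1/2}+\|m\|)=o_p(\|m\|^2)$. This proves (b). $\square$

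## Appendix B: LEMMAS

**Lemma B.1.** *For $g\in\mathcal H_s$, we have $\|D_g-\mathcal T_g\|_F\leq C\|g\|_s$, where $C$ depends only on $s$. If $g$ is a trigonometric polynomial of degree $q$, then $D_g-\mathcal T_g$ has rank at most $2q$.*

*Proof.* Extend $z\in\mathbb R^T$ to the integers by the rules $z_0=0$, $z_{-t}=-z_t$ and $z_{t+2T+1}=-z_t$. The extension of $\phi_j$ is given by the same sine formula, so convolution with the even sequence $\gamma_h$ multiplies it by $g(\lambda_j)$. By linearity, $(D_gz)_t=\sum_{r\in\mathbb Z}\gamma_{t-r}z_r$, and therefore
$$
\big((D_g-\mathcal T_g)z\big)_t=\sum_{r\notin[1,T]}\gamma_{t-r}z_r .
$$
For a polynomial of degree $q$ this vanishes when $q<t\leq T-q$, which proves the second claim.

On each side of $[1,T]$, the integers that are not multiples of $2T+1$ split into runs of length $T$. On each run, the extension is a copy of $z$ up to sign and reversal. Fix a side, and let $\mathcal I_n$ be the set of lags $|t-r|$ with $t\in[1,T]$ and $r$ in the $n$th run.

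Each lag belongs to at most two of the sets $\mathcal I_n$. A lag $h\in\mathcal I_n$ satisfies $h\geq\max\{1,(n-1)T\}$, and it arises from at most $\min(h,T)$ pairs $(t,r)$. As $2s>1$, the matrix contributed by the $n$th run has squared Frobenius norm at most
$$
\sum_{h\in\mathcal I_n}\min(h,T)\gamma_h^2\leq\max(1,n-1)^{-2s}\sum_{h\in\mathcal I_n}h^{2s}\gamma_h^2 .
$$
The first claim follows by summing the square roots over $n$ and applying the Cauchy–Schwarz inequality. $\square$

**Lemma B.2.** *Assume Condition C1, and let $e_1,e_2\in\{u,v\}$. There is $f\in\mathcal H_s$ with $\|f\|_s\leq b$ such that, for every symmetric matrix $A$ and every vector $z$,*
$$
E\,e_1'Ae_2=\operatorname{tr}(A\mathcal T_f),\qquad
\operatorname{Var}(e_1'Ae_2)\leq C\|A\|_F^2,\qquad
E(z'e_1)^2\leq C\|z\|^2 .
$$

*Proof.* Take as Fourier coefficients of $f$ the relevant entry of $\{\Gamma(h)+\Gamma(-h)\}/2$. The first claim then follows from the symmetry of $A$.

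Next write $e_i=\mathsf B_i\varepsilon$. We have $\|\mathsf B_i\|^2=\|\operatorname{Var}e_i\|\leq\sum_h\|\Gamma(h)\|\leq C$, which gives the third claim. For a symmetric $G$, independence of the innovations gives
$$
\operatorname{Var}(\varepsilon'G\varepsilon)=2\sum_{i\neq j}G_{ij}^2+\sum_iG_{ii}^2(E\varepsilon_i^4-1)\leq\kappa\|G\|_F^2 .
$$
The second claim follows by taking for $G$ the symmetric part of $\mathsf B_1'A\mathsf B_2$. $\square$

**Lemma B.3.** *If $\mu\sim\mathcal N(0,S)$ with $S\neq0$, then $\Pr(\|\mu\|^2\leq r\operatorname{tr}S)\leq(er)^{1/2}$ for all $r>0$.*

*Proof.* Normalise so that the eigenvalues $\sigma_i$ of $S$ sum to one. For $t>0$, Markov's inequality bounds the probability by
$$
e^{tr}\prod_i(1+2t\sigma_i)^{-1/2}\leq e^{tr}(1+2t)^{-1/2}.
$$
Now take $t=1/(2r)$. $\square$

**Lemma B.4.** *There are $J_0$ and $C$, depending only on $s$, such that for $J_0\leq J\leq T/4$ and $\|g\|_s\leq1$,*
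$$
\max_{j\leq J}|g_j|\leq C\Big(\frac1J\sum_{J<j\leq2J}g_j^2\Big)^{1/2}+C\Big(\frac JT\Big)^{s-1/2}.
$$

*Proof.* Put $h=\lambda_{2J}\asymp J/T$ and fix an integer $r>s$. Write $g=g^{(1)}+g^{(2)}$, where $g^{(1)}$ collects the Fourier terms with $|k|\leq1/h$. By the Cauchy–Schwarz inequality, $\sup|g^{(2)}|\lesssim h^{s-1/2}$, and the $r$th derivative of $g^{(1)}$ is uniformly $O(h^{s-r-1/2})$. Since $\lambda_j$ is affine in $j$, Taylor's theorem provides a polynomial $p$ of degree less than $r$ with
$$
|g_j-p(j/J)|\lesssim h^{s-1/2},\qquad j\leq2J .
$$

On the finite dimensional space of such polynomials, the quadratic form $J^{-1}\sum_{J<j\leq2J}p(j/J)^2$ converges to the positive definite form $\int_1^2p^2$. For $J\geq J_0$ it is therefore at least $c\sup_{[0,1]}p^2$. The triangle inequality completes the proof. $\square$
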